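\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ttop}{\theta_{\mathrm{top}}}

\begin{document}

\title{On the Torelli Problem for Super Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superperiod map assigns a period matrix to a super Riemann surface over the Grassmann algebra on $N$ generators. We ask when a general surface of genus $g$ can be recovered from this matrix, up to an ambiguity in the top odd degree which no even function detects. For odd $N\geq5$ we prove that this is possible if and only if $g\geq 2N+2$. For even $N$ the threshold is $g=(2+\sqrt3)N+O(N^{2/3})$. For all $N\geq4$ and $g\geq8$, the periods of a general surface determine its spin structure, and determine the surface to order $\min(N,g)-O(1)$ in the odd parameters. This order is optimal up to the additive constant.
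\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\mathfrak M_g^+$ be the even component of the moduli space of super Riemann surfaces of genus $g\geq4$ \cite{Witten,CV}. It has dimension $(3g-3|2g-2)$, and its reduced space is the moduli space $S_g^+$ of even spin curves $(C,L)$. On the open set $\mathcal U_g$ where $H^0(C,L)=0$ there is a superperiod map $per:\mathcal U_g\to\mathcal A_g$. The super Schottky problem concerns the image of this map. This paper is about its fibres: do the periods determine the surface?

Let $\Lambda_N$ be the Grassmann algebra on $\theta_1,\dots,\theta_N$, let $\m$ be its maximal ideal, and put $\ttop=\theta_1\cdots\theta_N$. By a \emph{supercurve} over $\Lambda_N$ we mean a $\Lambda_N$-point of $\mathcal U_g$. Periods are even functions, so they cannot see all of the top odd degree. Call two supercurves $X$ and $X'$ \emph{equivalent} if
\begin{itemize}
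\item for $N$ odd, they are isomorphic over $\Lambda_N/(\ttop)$;
\item for $N$ even, $X'\cong\varphi^*X$ for an automorphism $\varphi$ of $\Lambda_N$ fixing every even element.
\end{itemize}
Every even function on supermoduli space takes the same value on equivalent supercurves, so equivalence is the most that a Torelli theorem can give.

Modulo $\m^2$, a supercurve consists of $(C,L)$ and $N$ classes $f_1,\dots,f_N\in H^1(C,L^{-1})$. We call it \emph{general} if $C$ and $(f_1,\dots,f_N)$ are general in the Zariski sense. The terms of higher order are unrestricted. We say that \emph{generic Torelli holds for $(g,N)$} if, for general $X$ of genus $g$ over $\Lambda_N$, every $X'$ with $per(X')=per(X)$ is equivalent to $X$. In particular, $X'$ must then have the same spin structure as $X$.

\begin{theorem}\label{thm:main}
Let $g\geq4$ and $N\geq4$.
\begin{enumerate}
\item If $N$ is odd, generic Torelli holds for $(g,N)$ if and only if $g\geq2N+2$.
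\item If $N$ is even, generic Torelli fails for $g\leq(2+\sqrt3)N$. It holds for
\[
g\geq(2+\sqrt3)N+c_0N^{2/3},
\]
where $c_0$ is an absolute constant, and also for $g\geq5N+4$.
\end{enumerate}
\end{theorem}

\noindent Below these thresholds we can still say how much the periods remember. The next theorem includes the case $N=2g-2$, where all odd moduli are independent parameters.

\begin{theorem}\label{thm:order}
Let $g\geq8$ and $N\geq4$, and let $X$ be a general supercurve over $\Lambda_N$.
\begin{enumerate}
\item Every $X'$ with the same periods has the same spin structure as $X$, and is isomorphic to $X$ modulo $\m^{\min(N-3,\,g-5)}$.
\item If $N\geq g$, some $X'$ with the same periods is not isomorphic to $X$ modulo $\m^{g+1}$.
\end{enumerate}
\end{theorem}

\noindent We do not treat $N\leq3$, and for even $N$ we do not locate the threshold inside the window of width $O(N^{2/3})$.

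D'Hoker and Phong \cite{DP} expressed the super period matrix through the Szeg\H{o} kernel. Codogni and Viviani \cite{CV} used their formula to compute the differential of the period map on the bosonic quotient of $\mathcal U_g$. They observed that this differential cannot be injective, for dimension reasons, so the classical infinitesimal Torelli theorem has no direct analogue. On the side of the image, the least power of the Schottky ideal lying in the super Schottky ideal is the $g$-th. This is due to Felder, Kazhdan and Polishchuk \cite{FKP} for odd $g$, to Shen \cite{Shen} for even $g\geq6$, and to Donagi and Noja \cite{DN} for $g=4$. We know of no earlier Torelli theorem for the superperiod map.

Our starting point is the map studied in \cite{Shen,DN},
\[
I_2(C)\longrightarrow\wedge^2H^0(K^{3/2}),\qquad Q\longmapsto QS,
\]
where $I_2(C)$ is the space of quadrics through the canonical curve and $S$ is the Szeg\H{o} kernel. Those papers show that one of the skew forms $QS$ is nondegenerate. We need to control the whole linear system. In Section~\ref{sec:period} we attach to it a sequence of Koszul maps which govern the fibres of $per$ degree by degree. In Sections~\ref{sec:prelim} and~\ref{sec:rank} we prove that they are injective in the required range, by degenerating to nodal curves on which the skew forms become the edges of a graph. In Section~\ref{sec:torelli} we recover $L$ and the classes $f_a$ from the linear system, in the spirit of variational Torelli theorems \cite{Donagi}, and deduce both theorems.

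\section{The superperiod map and its second variation}\label{sec:period}

\subsection{The Szeg\H{o} kernel and the bracket}
Let $(C,L)$ be a non-hyperelliptic spin curve with $H^0(L)=0$. Put
\[
V=H^0(K\otimes L),\qquad U=V^*=H^1(L^{-1}),\qquad I=I_2(C),
\]
so that $\dim U=2g-2$ and $\dim I=\binom{g-2}{2}$. We regard $Q\in I$ as a symmetric section of $K\boxtimes K$ vanishing on the diagonal. The Szeg\H{o} kernel $S$ is the unique section of $L\boxtimes L$ whose only singularity is a simple pole of residue $1$ on the diagonal. It is antisymmetric. After choosing a frame of $L$ at $x$, we write $S_x=S(x,\cdot)\in H^0(L(x))$.

The product $QS$ lies in $\wedge^2V$, so it is a skew form on $U$. Define
\[
[\ ,\ ]:\wedge^2U\longrightarrow I^*,\qquad [u,v](Q)=(QS)(u,v).
\]
The codifferential of the superperiod map on the conormal space $I$ of the Jacobian locus is $Q\mapsto QS$. See \cite{DP}, \cite[Theorem 6.5]{CV} and \cite[\S3.2]{DN}.

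\subsection{The superperiod map in coordinates}
Assume also that $C$ has no nontrivial automorphisms. Choose local coordinates $(t,w)$ on Siegel space, centred at the period matrix of $C$, such that $w$ takes values in $I^*$ and the Jacobian locus is $w=0$. We use the pullbacks of $t$ as even coordinates on $\mathcal U_g$ at $(C,L)$, and complete them by odd coordinates. A supercurve over $\Lambda_N$ reducing to $(C,L)$ is then a pair $(t,\eta)$, where the entries of $t$ are even elements of $\m$ and
\[
\eta=\sum_{a=1}^N\theta_af_a+(\text{terms of degree}\geq3)\in\Lambda_N^{\mathrm{odd}}\otimes U .
\]
The automorphism group of $(C,L)$ is $\{\pm1\}$, so the only isomorphisms between such pairs are $(t,\eta)\cong(t,\pm\eta)$; see \cite{CV}. With a suitable scaling of the odd coordinates, the formula for the codifferential reads
\begin{equation}\label{eq:normal}
per(t,\eta)=(t,\Phi(t,\eta)),\qquad
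\Phi(t,\eta)=\tfrac12[\eta,\eta]+O(t\eta^2)+O(\eta^4).
\end{equation}
Here the bracket is extended by $[\lambda u,\mu v]=\lambda\mu[u,v]$ for $\lambda,\mu\in\Lambda_N$.

Let $\Lambda_N^k$ be the part of $\Lambda_N$ of degree $k$. Given $f=(f_1,\dots,f_N)\in U^N$, define
\[
d_k:\Lambda_N^k\otimes U\longrightarrow\Lambda_N^{k+1}\otimes I^*,\qquad
d_k\delta=\sum_a\theta_a[f_a,\delta].
\]

\begin{lemma}\label{lem:periods}
Let $X=(t,\eta)$ be as above.
\begin{enumerate}
\item If $per(X')=per(X)$, then $X'$ reduces to $(C,L')$ for some $L'$, and has coordinates $(t,\eta')$ with the same $t$. The linear part $f'$ of $\eta'$ satisfies $[f'_a,f'_b]'=[f_a,f_b]$ for all $a,b$, where $[\ ,\ ]'$ is the bracket of $L'$.
\item Let $\delta\in\m^k\otimes U$ be odd, with $k\geq3$, and let $\delta_k$ be its part of degree $k$. Then
\[
\Phi(t,\eta+\delta)-\Phi(t,\eta)\equiv d_k\delta_k\pmod{\m^{k+2}}.
\]
\end{enumerate}
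\end{lemma}

\begin{proof}
The classical Torelli theorem identifies the reduced curves. The other assertions follow from \eqref{eq:normal}, because $t\in\m^2$ and $\eta\in\m\otimes U$.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $k\leq N$. If $d_k$ is injective, so is $d_{k'}$ for every $k'\leq k$. If $k\leq N_0\leq N$ and $d_k$ is injective for every subtuple of $f$ of length $N_0$, then it is injective for $f$.
\end{lemma}

\begin{proof}
A nonzero element of $\ker d_{k'}$ can be multiplied by a monomial to give a nonzero element of $\ker d_k$. A nonzero element of $\ker d_k$ stays nonzero when a suitable set of $N-N_0$ generators is set to zero.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Sewing}
Let $(B,L)$ be a smooth, possibly disconnected, spin curve with $H^0(L)=0$. Its Szeg\H{o} kernel $S$ is zero between different components. Choose finitely many pairs of points $\{a,\bar a\}$, with disjoint coordinate discs $|z_a|\leq2$ around the points. For small $\epsilon\neq0$, sew each pair by
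\[
z_az_{\bar a}=-\epsilon^2,\qquad \sqrt{dz_{\bar a}}=\pm\epsilon z_a^{-1}\sqrt{dz_a},
\]
to obtain a spin curve $(C_\epsilon,L_\epsilon)$. The following expansion is classical \cite{Fay,TZ}. We include the short proof.

\begin{lemma}\label{lem:sewing}
For small $\epsilon\neq0$ we have $H^0(L_\epsilon)=0$. For $x\neq y$ outside the discs, the Szeg\H{o} kernel of $L_\epsilon$ is
\[
S^\epsilon(x,y)=S(x,y)+\epsilon\sum_a\pm S(x,a)S(\bar a,y)+O(\epsilon^2).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a section of $L_\epsilon$ with at most a simple pole at $y$, of residue $\lambda$. On the annuli write $\psi=\sum_kc_{a,k}z_a^k\sqrt{dz_a}$. The sewing relation gives $c_{a,-k-1}=\pm\epsilon^{2k+1}c_{\bar a,k}$. Let $S_{a,k}(x)$ be the coefficient of $z_a^k$ in $S(x,z_a)$. Its principal part at $x=a$ is $z_a^{-k-1}$. Since $H^0(L)=0$, comparing principal parts gives
\[
\psi=\lambda S(\cdot,y)+T_\epsilon\psi,\qquad
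T_\epsilon\psi=\sum_a\sum_{k\geq0}\pm\epsilon^{2k+1}c_{\bar a,k}\,S_{a,k}.
\]
In the supremum norm on the circles $|z_a|=1$, the operator $T_\epsilon$ has norm $O(\epsilon)$. Taking $\lambda=0$ gives $H^0(L_\epsilon)=0$. Taking $\lambda=1$ and iterating gives the expansion.
\end{proof}

\begin{corollary}\label{cor:graph}
Let $G$ be a connected simple graph with first Betti number at most $h$. There are spin curves $(C_\epsilon,L_\epsilon)$ of genus $h$ with $H^0(L_\epsilon)=0$, and distinct points on them indexed by the vertices of $G$, with the following property. For vertices $x\neq y$, the limit of $\epsilon^{-1}S^\epsilon(x,y)$ exists, and it is nonzero exactly when $xy$ is an edge.
\end{corollary}

\begin{proof}
Add loops to $G$ until its Betti number is $h$. Take one pointed sphere for each vertex and sew along the edges. The Szeg\H{o} kernel of a sphere has no zeros, so Lemma~\ref{lem:sewing} applies.
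\end{proof}

\subsection{The bracket on a nodal curve}\label{sec:nodal}
Now let $(B,L)$ be a general even spin curve of genus $h\geq2$. Choose $m$ general pairs of points $(p_i,p_i')$, which we call nodes. Identifying each pair gives a stable curve $C_0$ of genus $g=h+m$. Let $\omega_i$ be a differential on $B$ with simple poles of residues $1$ and $-1$ at $p_i$ and $p_i'$. For $T\subset\{1,\dots,m\}$ put
\[
H_T=H^0(K_B)\oplus\bigoplus_{i\in T}\C\omega_i,\qquad
V_T=H^0\Bigl(K_B\otimes L\bigl(\textstyle\sum_{i\in T}(p_i+p_i')\bigr)\Bigr).
\]
These have dimensions $h+|T|$ and $2h-2+2|T|$. We write $H_l$ and $V_l$ when $T=\{l\}$, and $H$ and $V$ when $T$ contains all nodes. Again $U=V^*$.

Let $r_{p_i}\in U$ be the polar coefficient at $p_i$, and let $r_{p_i'}$ be minus the polar coefficient at $p_i'$. They span a plane $U_i$, and the annihilator of $V_T$ is $\bigoplus_{i\notin T}U_i$. For $f=\sum f_xr_x\in U_i$ put $S_f=\sum f_xS_x$.

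The multiplication map $\Sym^2H\to H^0(\omega_{C_0}^2)$ is onto. Indeed, the products $\omega_i^2$ account for the double poles, the products $H^0(K_B)\omega_i$ account for the simple poles, and $\Sym^2H^0(K_B)\to H^0(K_B^2)$ is onto. Let $I$ be the kernel. For $Q\in I$ we have $QS\in\wedge^2V$, where $S$ is the Szeg\H{o} kernel of $B$. So the bracket and the maps $d_k$ are defined for $C_0$.

We use two kinds of quadrics. First, for $i\neq l$, we can correct $\omega_i\cdot\omega_l$ by an element of
\[
H^0(K_B)\cdot\omega_i+H^0(K_B)\cdot\omega_l+\Sym^2H^0(K_B)
\]
to obtain an element of $I$. Let $\sigma_{il}=\sigma_{li}\in\wedge^2V_{\{i,l\}}$ be its product with $S$. Taking polar coefficients gives
\begin{equation}\label{eq:contract}
\sigma_{il}(f,\cdot)=\omega_{il}S_f\in V_l\qquad(f\in U_i),
\end{equation}
where $\omega_{il}\in\omega_l+H^0(K_B)$ vanishes at $p_i$ and $p_i'$. Hence $\sigma_{il}$ vanishes on $U_i\times U_i$, and on $U_i\times U_l$ it is given by the matrix
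\[
S_{il}=\begin{pmatrix}S(p_i,p_l)&S(p_i,p_l')\\ S(p_i',p_l)&S(p_i',p_l')\end{pmatrix}.
\]
This matrix is invertible for general points, as we see by letting $p_l\to p_i$ and $p_l'\to p_i'$.

Second, for $\alpha\in H^0(K_B(-p_i-p_i'))$, we can correct $\omega_i\cdot\alpha$ by an element of $\Sym^2H^0(K_B)$. This gives a form $\sigma_{i,\alpha}\in\wedge^2V_i$ with
\begin{equation}\label{eq:contract2}
\sigma_{i,\alpha}(f,\cdot)=\alpha S_f\in V_\emptyset\qquad(f\in U_i).
\end{equation}

\begin{lemma}\label{lem:semicont}
Let $N\geq2$ and $k\leq N$. Consider either of the following properties of $f\in U^N$:
\begin{enumerate}
\item $d_k$ is injective;
\item the $f_a$ span a space $F$ of dimension $N$, and the bracket is injective on $F\wedge U\subset\wedge^2U$.
\end{enumerate}
Suppose that the property holds for some $f$ on $C_0$. Then it holds for general $f$ on a general curve of genus $g$, with any even spin structure.
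\end{lemma}

\begin{proof}
Choose points $y_1,\dots,y_{2g-2}$ of $B$, away from the nodes, whose evaluation functionals form a basis of $U$. Smooth $C_0$ by sewing. Since multiplication is onto for $C_0$, the spaces $I_2(C_\epsilon)$ and $I$ form a vector bundle near $\epsilon=0$. By Lemma~\ref{lem:sewing}, the system of skew matrices $\bigl((QS^\epsilon)(y_a,y_b)\bigr)$ converges to the corresponding system for $C_0$. Both properties are open. So for small $\epsilon$ the property holds for the pullback of the bracket of $C_\epsilon$ under the evaluation map $\C^{2g-2}\to H^1(L_\epsilon^{-1})$.

Either property excludes a vector $u\neq0$ with $[u,\cdot]=0$. Thus the evaluation map is injective, hence bijective, and the property holds on $C_\epsilon$. Finally, $S_g^+$ is irreducible and finite over $\mathcal M_g$.
\end{proof}

\begin{lemma}\label{lem:pencil}
If $|T|\leq1$ and $x,y\in B$ are general, then
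$V_T=H_T(-x)S_x\oplus H_T(-y)S_y$.
\end{lemma}

\begin{proof}
For general $x$ and $y$, the sections $S_x$ and $S_y$ have no common zero. Let $D=\sum_{i\in T}(p_i+p_i')$. If $\omega S_x=\omega'S_y$, then $\omega/S_y=\omega'/S_x$ is a section of $L(D-x-y)$. It vanishes because $h^0(L(D))\leq2$. So the sum is direct, and it has the dimension of $V_T$.
\end{proof}

\begin{remark}\label{rem:open}
The conditions imposed in the next section are Zariski open on the irreducible space of choices of $(B,L)$, of the nodes, and of vectors in the $U_i$. We may therefore check each one at a different point. Some conditions say that a linear system has only the zero solution, where each equation depends linearly on one matrix $S_{il}$. Such a condition may be checked after rescaling the $S_{il}$ separately and passing to a limit.
\end{remark}

\section{The rank of the second variation}\label{sec:rank}

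\subsection{The maps $d_{N-2}$ and $d_{N-4}$}
In this subsection $B$ has genus $h=2$. We begin with four nodes.

\begin{lemma}\label{lem:four}
Let $T=\{1,2,3,4\}$, and let $f^i\in U_i$ be general. Then $V_T$ is spanned by the vectors $\sigma_{il}(f^1+f^2,\cdot)$ and $\sigma_{il}(f^3+f^4,\cdot)$, for distinct $i,l\in T$.
\end{lemma}

\begin{proof}
Put $v_{il}=\sigma_{il}(f^i,\cdot)\in V_l$. The vectors in question are $v_{12}+v_{21}$, $v_{34}+v_{43}$, and the eight $v_{il}$ with one index in $\{1,2\}$ and the other in $\{3,4\}$. Scaling $f^2$ and $f^4$ towards zero, we may replace the first two vectors by $v_{12}$ and $v_{34}$. We then have
\[
v_{31},v_{41}\in V_1,\quad v_{12},v_{32},v_{42}\in V_2,\quad
v_{13},v_{23}\in V_3,\quad v_{14},v_{24},v_{34}\in V_4 .
\]
Here $\dim V_l=4$ and $\dim V_\emptyset=2$. The matrices $S_{il}$ are invertible, so any two of the listed vectors in $V_l$ give a basis of $V_l/V_\emptyset$. It therefore suffices to show that the span contains $V_\emptyset$.

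Fix the node $l$, and vary the node $i$ and the vector $f^i$. By \eqref{eq:contract}, taking $p_i=x$ and $f^i=r_x$ and varying $p_i'$ produces vectors $v_{il}$ which span $H_l(-x)S_x$. By Lemma~\ref{lem:pencil}, a general $v_{il}$ thus avoids any given proper subspace of $V_l$. This has two consequences. The vectors $v_{12},v_{32},v_{42}$ are independent, so their span meets $V_\emptyset$ in a line $\ell$. Also, the plane $\sigma_{24}(U_2,\cdot)$ together with $v_{14}$ and $v_{34}$ spans $V_4$.

The hyperplane $\ell+\langle v_{14},v_{34}\rangle$ of $V_4$ does not depend on $f^2$. By the second consequence, it does not contain $v_{24}$ for general $f^2$. So the span contains $V_4$, and hence $V_\emptyset$.
\end{proof}

\begin{theorem}\label{thm:koszul}
Let $(j,s)$ be $(2,2)$ or $(4,1)$. Let $N>j$ and $g\geq sN+2$. On a general curve of genus $g$, with any even spin structure, $d_{N-j}$ is injective for general $f\in U^N$.
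\end{theorem}

\begin{proof}
By Lemma~\ref{lem:semicont} we may work on $C_0$, with $h=2$ and $m=g-2\geq sN$. Choose disjoint sets $T_1,\dots,T_N$ of $s$ nodes each, and put
\[
f_a=\sum_{i\in T_a}f^i,\qquad f^i\in U_i\text{ general}.
\]
Suppose that $d_{N-j}\delta=0$. For a set $J\subset\{1,\dots,N\}$ of size $j$, let $u_J\in U$ be the coefficient in $\delta$ of $\prod_{a\notin J}\theta_a$. Put $T_J=\bigcup_{a\in J}T_a$, a set of four nodes. For each set $J'$ of size $j-1$ we have
\begin{equation}\label{eq:koszul}
\sum_{b\notin J'}\pm[f_b,u_{J'\cup\{b\}}]=0 .
\end{equation}

\emph{Step 1.} Let $b\in J$ and $J'=J\setminus\{b\}$. Evaluate \eqref{eq:koszul} on $\sigma_{il}$ with $i,l\in T_J$. The vectors $f_{b'}$ with $b'\notin J$ annihilate $V_{T_J}$, so only one term survives, and $\sigma_{il}(f_b,u_J)=0$. By Lemma~\ref{lem:four}, $u_J$ annihilates $V_{T_J}$. Thus
\[
u_J=\sum_{l\notin T_J}u_J^l,\qquad u_J^l\in U_l .
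\]

\emph{Step 2.} Let $l$ be a node which lies in no $T_a$. Evaluating the same equation on $\sigma_{il}$ with $i\in T_b$ gives $S_{il}(f^i,u_J^l)=0$. This holds for all four nodes $i\in T_J$, so $u_J^l=0$.

\emph{Step 3.} Let $R\subset\{1,\dots,N\}$ have size $j+1$, and put $\Theta=\prod_{a\notin R}\theta_a$. For $a\in R$ and $i\in T_a$, let $v^i$ be the $U_i$-component of the coefficient of $\theta_a\Theta$ in $\delta$. Thus $v^i=\pm u^i_{R\setminus\{a\}}$, and every remaining component of $\delta$ arises in this way for some $R$. Evaluating the coefficient of $\theta_a\theta_b\Theta$ in $d_{N-j}\delta$ on $\sigma_{il}$ gives
\begin{equation}\label{eq:motion}
S_{il}(f^i,v^l)+S_{il}(v^i,f^l)=0\qquad(i\in T_a,\ l\in T_b,\ a\neq b\in R).
\end{equation}
We show that this system has only the zero solution, using Remark~\ref{rem:open}.

Suppose that each $S_{il}$ has degenerated to a matrix with one nonzero entry. These entries define a graph on the points $p_i,p_i'$. Take all coordinates of the $f^i$ equal to $1$. Then \eqref{eq:motion} says that $v_x+v_y=0$ for each edge $xy$. This forces $v=0$ if every component of the graph contains an odd cycle.

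For $(j,s)=(2,2)$ there are six nodes, in three groups of two. Label them by the edges of a tetrahedron, so that each group is a pair of opposite edges. Identify the vertices of the tetrahedron with four points of $B$, and let $p_i$ and $p_i'$ tend to the two ends of edge $i$. Edges in different groups share exactly one vertex, so exactly one entry of $S_{il}$ becomes infinite. The limiting graph consists of four triangles.

For $(j,s)=(4,1)$ there are five nodes, which we index by $\mathbb Z/5$. Take the graph with edges $p_ip_{i+1}$ and $p_i'p_{i+2}$. It has exactly one edge between any two nodes. It is connected, and its only cycle has length five. By Corollary~\ref{cor:graph} it occurs as a limit in genus two.
\end{proof}

\subsection{The bracket on $F\wedge U$}
Put $\kappa=2+\sqrt3$, the larger root of $x^2-4x+1$. We need two combinatorial lemmas. The first is the vertex addition argument of rigidity theory, in its form for Kalai's hyperconnectivity \cite{Kalai}.

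\begin{lemma}\label{lem:rigid}
Let $\Gamma$ be a graph on $\{1,\dots,n\}$, with $n\geq N$, in which each vertex $y$ has at least $\min(y-1,N)$ smaller neighbours. Let $F\subset\C^n$ be a general subspace of dimension $N$. If $w\in F\wedge\C^n$ satisfies $w_{xy}=0$ for every edge $xy$, then $w=0$.
\end{lemma}

\begin{proof}
Write $w_{xy}=f(x)\cdot u(y)-f(y)\cdot u(x)$ with $f(x),u(x)\in\C^N$, where any $N$ of the vectors $f(x)$ are independent. There is a matrix $M$ with $u(x)=Mf(x)$ for $x\leq N$. It is symmetric, because the first $N$ vertices are pairwise adjacent. Replacing $u$ by $u-Mf$ does not change $w$, so we may assume that $u(x)=0$ for $x\leq N$. By induction, each later $u(y)$ is orthogonal to $N$ of the vectors $f(x)$, and so vanishes.
\end{proof}

\begin{lemma}\label{lem:hall}
Let $\nu\geq1$ and $c=\lceil\kappa\nu\rceil+1$. Call a pair $\{\lambda,\mu\}\subset\{1,\dots,c\}$ \emph{far} if $|\lambda-\mu|>\nu$. One can assign to each $\lambda$ exactly $\nu$ far pairs containing $\lambda$, so that no pair is assigned twice.
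\end{lemma}

\begin{proof}
By Hall's theorem, it suffices to show that every subset $E$ meets at least $\nu|E|$ far pairs. The total number of far pairs is $\binom{c-\nu}{2}$. This is at least $\nu c$, because
\[
(c-\nu)(c-\nu-1)-2\nu c=(c-\kappa\nu)(c-\nu/\kappa)-(c-\nu)\geq0 .
\]
Put $r=c-|E|$. Since $c\leq4(\nu+1)$, the graph of far pairs is four-colourable. So at most $3r^2/8$ far pairs miss $E$. If $r\leq8\nu/3$, this is at most $\nu r$, and the claim follows.

Otherwise $|E|<c-8\nu/3$. Each element lies in at least $c-1-2\nu$ far pairs, so the number meeting $E$ is at least
\[
|E|(c-1-2\nu)-\binom{|E|}{2}\geq|E|\Bigl(\frac{c-1}{2}-\frac{2\nu}{3}\Bigr)\geq\nu|E|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:wedge}
Let $N\geq2$, let $\nu\geq1$ be an integer, and put $c=\lceil\kappa\nu\rceil+1$. Suppose that
\begin{equation}\label{eq:bound}
g\geq c\lceil N/\nu\rceil+\max\Bigl\{4,\ \binom c2-2c+1\Bigr\}.
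\end{equation}
On a general curve of genus $g$, with any even spin structure, the bracket is injective on $F\wedge U$ for a general subspace $F\subset U$ of dimension $N$.
\end{theorem}

\begin{proof}
The conclusion passes to subspaces of $F$, so we may assume that $N=s\nu$ for an integer $s$. By Lemma~\ref{lem:semicont} we may work on $C_0$, with $m=sc$ and $h=g-m$. Note that $m\geq3N$ and $h\geq4$. Put $\bar U=\bigoplus_iU_i$, and let $F$ be spanned by general vectors $f_a=\sum_if_a^i\in\bar U$. Suppose that $w=\sum_af_a\wedge u_a$ lies in the kernel of the bracket.

\emph{Step 1: each $u_a$ lies in $\bar U$.} By \eqref{eq:contract2}, the tuple $(u_a)$ annihilates the image of
\[
\bigoplus_{i=1}^mH^0(K_B(-p_i-p_i'))\longrightarrow V_\emptyset^{\oplus N},\qquad
(\alpha_i)\longmapsto\Bigl(\sum_i\alpha_iS_{f_a^i}\Bigr)_a .
\]
So it suffices to show that this map is onto. The map is still defined when different pairs $(p_i,p_i')$ overlap, and we may check surjectivity on such a configuration. Reserve three nodes for each $a$, and set $f_b^i=0$ at these nodes for $b\neq a$. Choose their data $(p_i,p_i';S_{f_a^i})$ to be
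\[
(x,x';S_x),\qquad(y,y';S_y),\qquad(x,y;S_x+S_y),
\]
with $x,y,x',y'$ general. Lemma~\ref{lem:pencil} identifies $V_\emptyset$ with $H^0(K_B(-x))\oplus H^0(K_B(-y))$. The first two nodes give all pairs $(\omega,\omega')$ with $\omega(x')=\omega'(y')=0$. The third gives the pairs $(\alpha,\alpha)$ with $\alpha(x)=\alpha(y)=0$. Together they span, since four general points impose independent conditions on $H^0(K_B)$ when $h\geq4$.

\emph{Step 2: $w=0$.} Now $w\in F\wedge\bar U$, and it is annihilated by all the matrices $S_{il}$. We degenerate these to the edges of a graph.

Define a graph $G$ with vertices $P_\lambda,P_\lambda'$ for $1\leq\lambda\leq c$. Join $P_\lambda$ to $P_\mu$ if $0<|\lambda-\mu|\leq\nu$. Join $P_\lambda'$ to $P_\mu$ if Lemma~\ref{lem:hall} assigns $\{\lambda,\mu\}$ to $\lambda$. Each pair $\{\lambda,\mu\}$ carries at most one edge. The graph is connected, so its Betti number is at most $\binom c2-2c+1\leq h$.

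Divide the nodes into $c$ types, with $s$ nodes of each type, and regard the vertices of $G$ as distinct points of $B$. Take three successive limits, as Remark~\ref{rem:open} allows.
\begin{itemize}
\item Let $p_i\to P_\lambda$ for all nodes $i$ of type $\lambda$. For $i$ and $l$ of the same type, the rescaled $S_{il}$ retains only its $(p_i,p_l)$ entry.
\item Let $p_i'\to P_\lambda'$. For $i$ and $l$ of different types $\lambda$ and $\mu$, the matrix $S_{il}$ becomes the Szeg\H{o} matrix between $(P_\lambda,P_\lambda')$ and $(P_\mu,P_\mu')$.
\item Degenerate $B$ as in Corollary~\ref{cor:graph}. These last matrices, rescaled, retain only the entries given by the edges of $G$.
\end{itemize}
The limiting equations are $w_{xy}=0$ for the edges of a graph $\Gamma$ on the $2m$ points. Order the points $p_i$ by type, and list the points $p_i'$ after them. A point $p_i$ of type $\lambda$ is adjacent to all earlier points of type at least $\lambda-\nu$. So it is adjacent either to all earlier points or to at least $s\nu=N$ of them. Each $p_i'$ is adjacent to $s\nu$ points $p_l$. By Lemma~\ref{lem:rigid} the limiting system has only the zero solution, and hence so does the original one.
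\end{proof}

\section{The Torelli theorem}\label{sec:torelli}

\subsection{The spin structure and the linear terms}
Let $e_x\in U$ be evaluation at $x\in C$, which is defined up to scale. Let $I_x\subset I$ be the space of quadrics with $Q(x,\cdot)=0$. We use the theorem of Green and Lazarsfeld \cite[Theorem 1]{GL}: a very ample line bundle $A$ with $\deg A\geq2g+1-2h^1(A)-\operatorname{Cliff}(C)$ is normally generated.

\begin{lemma}\label{lem:kernel}
Suppose that $\operatorname{Cliff}(C)\geq3$ and $H^0(L)=0$. For every $x\in C$, the common kernel of the forms $QS$ with $Q\in I_x$ is $\C e_x$.
\end{lemma}

\begin{proof}
Clearly $e_x$ lies in the common kernel. Put $A=K(-x)$ and let $y\neq x$. Since $C$ has no pencil of degree at most four, $A$ and $A(-y)$ are very ample, and hence normally generated. So the map
\[
I_x\longrightarrow H^0(A(-2y)),\qquad Q\longmapsto Q(y,\cdot),
\]
has rank $\dim I_2(A)-\dim I_2(A(-y))=(g-1)-2$, and is onto. Any $u$ in the common kernel therefore satisfies $u(\omega S_y)=0$ for all $\omega\in H^0(A(-2y))$.

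Let $M$ be the kernel of $H^0(A)\otimes\mathcal O_C\to A$. Its fibre at $y$ is $H^0(A(-y))$, and $\omega\mapsto u(\omega S_y)$ defines a holomorphic map $M\to L$. By the previous paragraph, this map factors through the surjection $M\to A\otimes K$ given by differentiation. Since $\deg(A\otimes K)>\deg L$, it is zero.

Represent the restriction of $u$ to $H^0(A\otimes L)$ by a $(0,1)$-form $\chi$ with values in $L\otimes A^{-1}$. For $\omega\in H^0(A)$ put $\psi_\omega(y)=\int_C\chi\,\omega\,S_y$. The Szeg\H{o} kernel inverts $\bar\partial$ on $L$, so $\psi_\omega$ is smooth and $\bar\partial\psi_\omega=\gamma\chi\omega$ for a constant $\gamma\neq0$. We have just shown that $\psi_\omega$ vanishes wherever $\omega$ does. As $A$ is base point free, $\psi_\omega=\rho\,\omega$ for a smooth section $\rho$ of $L\otimes A^{-1}$ which does not depend on $\omega$. Then $\bar\partial\rho=\gamma\chi$. So $u$ vanishes on $H^0(A\otimes L)$, which means that $u\in\C e_x$.
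\end{proof}

\begin{corollary}\label{cor:spin}
Let $\operatorname{Cliff}(C)\geq3$, and let $L$ and $L'$ be spin structures without sections. Suppose that $A_1,A_2:U\to U'$ are isomorphisms with $[A_1u,A_2v]'=[u,v]$ for all $u,v$. Then $L=L'$ and $A_1$ is a scalar.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:kernel} gives $A_1e_x\in\C e_x'$ for every $x$. The lines $\C e_x$ form the line bundle $(K\otimes L)^{-1}$, so $A_1$ induces an isomorphism $(K\otimes L)^{-1}\cong(K\otimes L')^{-1}$. Hence $L=L'$, and $A_1$ acts on all the lines $\C e_x$ by one constant. These lines span $U$.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $C$ be a general curve of genus $g\geq8$, with even spin structures $L$ and $L'$. Let $N\geq4$ and let $f\in U^N$ be general. If $f'\in(U')^N$ satisfies $[f_a',f_b']'=[f_a,f_b]$ for all $a,b$, then $L'=L$ and $f'=\pm f$.
\end{theorem}

\begin{proof}
Put $\beta(f)=([f_a,f_b])_{a<b}$, and define $\beta'$ in the same way. The differential of $\beta$ is $d_1$. By Theorem~\ref{thm:koszul} with $j=2$, it is injective for a general triple. By Lemma~\ref{lem:monotone} it is injective for a general $N$-tuple. The same holds for $\beta'$.

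Let $Z$ be a component of $\{(f,f'):\beta(f)=\beta'(f')\}$ which dominates $U^N$. It suffices to show that $L'=L$ and that $Z$ is the graph of $\pm1$. The common image of $Z$ under $\beta$ and $\beta'$ has dimension $N(2g-2)$. So $Z$ also dominates $(U')^N$, and it is generically finite over both factors. Near a general point, $Z$ is therefore the graph of a local biholomorphism $f'=\phi(f)$.

Let $a\neq b$. Since $N\geq4$, there is a triple of indices which contains $a$ but not $b$. The brackets within this triple are constant as $f_b$ varies. Injectivity of $d_1$ for the corresponding triple in $f'$ gives $\partial\phi_a/\partial f_b=0$. So $\phi_a$ depends only on $f_a$, and its differential $A_a:U\to U'$ is invertible.

Differentiating $[\phi_a(f_a),\phi_b(f_b)]'=[f_a,f_b]$ in both variables gives $[A_au,A_bv]'=[u,v]$. We have $\operatorname{Cliff}(C)\geq3$, so Corollary~\ref{cor:spin} shows that $L'=L$ and that each $A_a$ is a scalar. Moreover $A_aA_b=1$ for all $a\neq b$, so all the $A_a$ equal one sign $\varepsilon$. Differentiating in $f_b$ alone now gives $[\varepsilon\phi_a(f_a)-f_a,\cdot]=0$. By Lemma~\ref{lem:kernel}, applied at two different points, $\phi_a(f_a)=\varepsilon f_a$.
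\end{proof}

\begin{corollary}\label{cor:induct}
Let $g\geq8$ and $N\geq4$. Let $X=(t,\eta)$ be general, and suppose that $d_k$ is injective for some $k\leq N$. Then every supercurve with the same periods as $X$ is isomorphic to $(t,\eta+\delta)$ for some $\delta\in\m^{k+1}\otimes U$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:periods}(1) and Theorem~\ref{thm:linear}, such a supercurve is isomorphic to $(t,\eta+\delta)$ with $\delta\in\m^3\otimes U$. By Lemma~\ref{lem:periods}(2), the lowest nonzero homogeneous part $\delta_{k'}$ of $\delta$ lies in $\ker d_{k'}$. Lemma~\ref{lem:monotone} then gives $k'>k$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=(t,\eta)$ be general.

(1) Let $N$ be odd. If $g\geq2N+2$, then $d_{N-2}$ is injective by Theorem~\ref{thm:koszul}. By Corollary~\ref{cor:induct}, the periods determine $X$ modulo $\m^N=(\ttop)$.

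If $g\leq2N+1$, the source of $d_{N-2}$ has dimension $N(N-1)(g-1)$. This exceeds the dimension $N(g-2)(g-3)/2$ of the target. Choose $\delta\neq0$ in the kernel. By Lemma~\ref{lem:periods}(2), the periods of $X$ and of $(t,\eta+\delta)$ agree modulo $\m^N$. They are even, so they are equal. The two supercurves are not isomorphic modulo $\m^N$.

(2) Let $N$ be even, and let $F$ be the span of the $f_a$. Let $\theta_a^*$ be the basis of $\Lambda_N^{N-1}$ with $\theta_a\theta_a^*=\ttop$ and $\theta_b\theta_a^*=0$ for $b\neq a$. For $\delta=\sum_a\theta_a^*u_a$ we have
\begin{align}
\Phi(t,\eta+\delta)-\Phi(t,\eta)&=\ttop\sum_a[f_a,u_a],\label{eq:top1}\\
(\eta+\delta)\wedge(\eta+\delta)-\eta\wedge\eta&=2\,\ttop\sum_af_a\wedge u_a .\label{eq:top2}
\end{align}

Suppose that \eqref{eq:bound} holds for some $\nu$, and let $X'$ have the same periods as $X$. Then $g\geq2N+2$. By Theorem~\ref{thm:koszul} and Corollary~\ref{cor:induct}, $X'\cong(t,\eta+\delta)$ with $\delta=\sum_a\theta_a^*u_a$. By \eqref{eq:top1} and Theorem~\ref{thm:wedge}, $\sum_af_a\wedge u_a=0$. Cartan's lemma gives $u_a=\sum_bs_{ab}f_b$ with $s_{ab}=s_{ba}$. Define an automorphism of $\Lambda_N$ by
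\[
\varphi(\theta_b)=\theta_b+\sum_as_{ab}\theta_a^* .
\]
It fixes each $\theta_a\theta_b$, by the symmetry of $s_{ab}$, and it fixes $\m^3$ pointwise for degree reasons. Hence $\varphi$ fixes every even element, and $\varphi(\eta)=\eta+\delta$. So $X'\cong\varphi^*X$.

For $\nu=1$, condition \eqref{eq:bound} reads $g\geq5N+4$. For $\nu=\lceil N^{1/3}\rceil$, its right side is at most
\[
(\kappa\nu+2)(N/\nu+1)+O(\nu^2)=\kappa N+O(N^{2/3}).
\]
This proves the positive statements.

Now let $g\leq\kappa N$. We claim that $\dim(F\wedge U)>\dim I$. If $g\leq N+1$, then $\dim F\geq g-1$, and already $\wedge^2F$ is larger than $I$. If $g\geq N+2$, then $\dim(F\wedge U)=N(2g-2)-\binom{N+1}{2}$, and
\[
2\bigl(\dim(F\wedge U)-\dim I\bigr)=-(g^2-4gN+N^2)+5(g-N)-6>0 .
\]
So some $\sum_af_a\wedge u_a\neq0$ lies in the kernel of the bracket. By \eqref{eq:top1}, $(t,\eta+\delta)$ has the same periods as $X$. By \eqref{eq:top2}, an even function distinguishes the two supercurves, so they are not equivalent.
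\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
(1) The spin structures agree by Lemma~\ref{lem:periods}(1) and Theorem~\ref{thm:linear}. This settles $N=4$. Otherwise put $N_0=\min(N,g-2)\geq5$. Theorem~\ref{thm:koszul} with $j=4$ shows that $d_{N_0-4}$ is injective for general $N_0$-tuples. By Lemma~\ref{lem:monotone} it is injective for $f$. Corollary~\ref{cor:induct} gives $X'\cong X$ modulo $\m^{N_0-3}$.

(2) Since $H^0(L)=0$, we have $H^0(\mathcal O_X)=\Lambda_N$, and $H^0(\omega_X)$ is free with $g$ generators and is Serre dual to $H^1(\mathcal O_X)$; see \cite{BR,FKP}. Choose superconformal coordinates $(z|\vartheta)$ on a disc around $y\in C$, with $D=\partial_\vartheta+\vartheta\partial_z$. Let
\[
\phi_i=x_i(z)+\vartheta\psi_i(z),\qquad 1\leq i\leq g,
\]
be even abelian integrals such that the $D\phi_i$ form a basis of $H^0(\omega_X)$. Choose them so that the reduced differentials $\omega_i=dx_i$ vanish at $y$ for $i\geq2$. Then $x_1'(0)$ is invertible, and after an odd translation of the coordinates we may assume that $\psi_1(0)=0$.

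Modulo $\m^2$, the supercurve $X$ is glued from the disc and $C\setminus\{y\}$ by a cocycle $\sum_a\theta_a\rho_a$, where $\rho_a$ represents $f_a$. Across this gluing, $\psi_i$ jumps by $\pm\sum_a\theta_a\rho_a\omega_i$. Multiplying by $S_y$ and applying the residue theorem gives
\[
\psi_i(0)\equiv\pm\sum_a\theta_af_a(\omega_iS_y)\pmod{\m^2}\qquad(i\geq2).
\]
The $g-1$ sections $\omega_iS_y\in V$ are independent and $f$ is general, so these linear forms in the $\theta_a$ are independent. Let $\zeta=\psi_2(0)\cdots\psi_g(0)$ if $g$ is even. If $g$ is odd, let $\zeta$ be this product times a generator $\theta_a$ outside the span of the linear forms, which exists because $N\geq g$. Then $\zeta$ is odd, $\zeta\notin\m^{g+1}$, and $\zeta\psi_i(0)=0$ for all $i$.

Let $\xi=z^{-1}(\partial_\vartheta-\vartheta\partial_z)$. Construct $X'$ by regluing the disc with the superconformal automorphism $1+\zeta\xi$. The class of $\xi$ in $H^1(L^{-1})$ is $e_y\neq0$. So the odd coordinates of $X'$ and $X$ differ, to lowest order, by a nonzero multiple of $\zeta e_y$. Thus $X'\not\cong X$ modulo $\m^{g+1}$.

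It remains to compare the periods. The principal part of $\zeta\xi\phi_i$ is $-\zeta x_i'(0)\vartheta/z$. Its residue pairing with $D\phi_l$ is $\pm\zeta x_i'(0)\psi_l(0)=0$. By Serre duality, it is the principal part of a single-valued even function $\chi_i$ on $X$ which is regular away from $y$. The function $\zeta\chi_i$ has no pole, so it is constant, and $\zeta\xi\chi_i=0$. Therefore $(1+\zeta\xi)(\phi_i-\chi_i)$ is regular on the disc. The functions $\phi_i-\chi_i$ thus form a basis of abelian integrals on $X'$, and they have the same periods as the $\phi_i$.
\end{proof}

\end{document}
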